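\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Idx}{\pi_{\mathrm{index}}}
\newcommand{\Prx}{\pi_{\mathrm{proxy}}}
\newcommand{\amat}{\alpha_{\mathrm{mat}}}

\title{The Multi-Armed Bandit Problem With Multiple Plays:\\ Tight Bounds for the Gittins Index and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the discounted multi-armed bandit problem, a decision maker repeatedly advances one of $n$ independent Markov chains, and it is optimal to choose the chain with the largest index (Gittins 1979). The index theorem fails as soon as $m\ge2$ arms may be played in each round. We determine exactly how much can be lost by following the indices anyway. For all arms, all discount factors and all $m$, playing the $m$ largest indices is an $\alpha$-approximation, where $\alpha\approx1.172$ is an explicit constant, and no smaller constant is valid. For two plays the exact ratio is $4-2\sqrt2$. If the played arms must be independent in a matroid, it is a constant $\amat\approx1.484$. We then go beyond the index rule. For nonnegative rewards, we give a strategy whose ratio is $1+O(\sqrt{\log m/m})$ whatever the discount factor. This leads to a polynomial-time approximation scheme for every fixed discount factor, a setting in which we show that the problem is NP-hard.
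\end{abstract}

\section{Introduction}\label{sec:intro}

The classic multi-armed bandit problem consists of $n$ arms, each a Markov chain with rewards on its states. In every round, a decision maker plays one arm, collects its reward and observes its transition, while the other arms stay frozen. She maximizes her expected discounted reward. Gittins \cite{Git79} showed that each state can be assigned an \emph{index}, depending only on its own arm, such that playing the largest index is optimal. Weitzman's solution of the Pandora's Box problem \cite{Wei79} is a close relative, with reservation values in the role of indices.

Most applications involve more than one play at a time. A laboratory runs several projects at once, a firm learns about its workers while filling several positions, and a web page shows several advertisements. This leads to the \emph{bandit problem with multiple plays}, in which up to $m$ distinct arms are played in each round. The obvious strategy, which we call the \emph{index rule}, plays the $m$ largest indices. It has long been known not to be optimal \cite{GGW11}. The reason is that an arm cannot be played twice in one round, so an arm that stays profitable for a long time should be started early, even if its index is slightly lower.

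How far from optimal can the index rule be? It is optimal when the indices are sufficiently separated \cite{PT99}, and when there are infinitely many identical arms \cite{BV01}. For general arms, Glazebrook and Wilkinson \cite{GW00} and Dunn and Glazebrook \cite{DG04} bound the loss of index-based policies by additive terms, which depend on the instance and are aimed at discount factors close to $1$. To our knowledge, both the worst-case ratio of the index rule and the approximability of the problem have remained open. The closest multiplicative guarantees concern a finite horizon and Bayesian arms, where Guha and Munagala \cite{GM13} improved the factor $8$ of Farias and Madan \cite{FM11} to $2+\varepsilon$.

\smallskip
\noindent\textbf{Our Contribution.} Our main result answers this question.
\begin{itemize}
\item The worst-case approximation ratio of the index rule is exactly $\alpha\approx1.172$ (Theorem~\ref{thm:main}). That is, the rule always earns more than $85.3\%$ of the optimum. Rewards may be negative, and plays may have random processing times. For $m=2$ the ratio is exactly $4-2\sqrt2\approx1.1716$, and it tends to $\alpha$ as $m$ grows.
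\end{itemize}
We extend this result in two directions.
\begin{itemize}
\item When the arms played in a round must be independent in a matroid, the worst-case ratio of the index rule is exactly $\amat\approx1.484$ (Theorem~\ref{thm:matroid}).
\item For nonnegative rewards and unit processing times, we give a strategy with ratio $1+O(\sqrt{\log m/m})$, where the hidden constant is absolute (Theorem~\ref{thm:large}). It yields a PTAS for every fixed discount factor (Theorem~\ref{thm:ptas}). Exact optimization is NP-hard in this setting (Proposition~\ref{prop:hard}).
\end{itemize}

\smallskip
\noindent\textbf{Technical Challenges and Techniques.}
We share the use of capped values with the approach that Amanatidis et al.\ \cite{ABE24} developed for Pandora's Box Over Time, another problem in which timing makes an index rule suboptimal. They replace each box by proxies, one per round, that are tied together by a packing constraint. They then cap each proxy at its reservation value, using a lemma of Kleinberg, Waggoner and Weyl \cite{KWW16}. Finally, they compare a strategy for which capping loses nothing with a prophet who sees the capped values.

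We create a proxy for each future play of an arm, capped at the smallest index the arm has had up to that play. This cap is Weber's prevailing charge \cite{Web92}. Capping loses nothing for a strategy that never interrupts an arm whose index exceeds its cap, and we show that the index rule keeps this property under multiple plays, and even under a matroid constraint.

The main step is the comparison with the prophet, which we carry out separately for every realization. The proxies above a threshold form jobs on $m$ machines, and the index rule schedules them without unforced idleness. Such schedules are known to complete $3/4$ of the best possible amount of work by any deadline \cite{SR13}. The sharp constant requires treating all deadlines together, which we do by a concavity argument. The extremal instance has many short jobs followed by a few long ones, like that of Kawaguchi and Kyan \cite{KK86} for Smith's rule. For matroids we start from the usual inequality for greedy algorithms \cite{NWF78} and sum it over time, in the spirit of \cite{FLT04}, using an optimal change of the time variable.

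For the approximation scheme we use one proxy per state and round, as in \cite{ABE24}. The difficulty is that the horizon cannot simply be truncated, because a large and distant reward may carry most of the value. We show through the capped values that an arm can be abandoned once it has been \emph{idle} for long enough. After a short initial phase, it is therefore nearly optimal to stop switching arms.

\smallskip
\noindent\textbf{Further Related Work.}
Capped values have been used to select a feasible set after sequential, undiscounted inspections \cite{Sin18,GJSS19}. Recent variants of Pandora's Box include deadlines \cite{QZZZ26} and inspection in batches \cite{DKLP26}. Time-indexed linear programs give constant-factor approximations for bandits with a single play and a finite horizon \cite{GKMR11,Ma18}. Our problem is a special case of Whittle's restless bandits \cite{Whi88}; see \cite{NM26} for a survey. There, relaxations with one constraint per round, like ours in Section~\ref{sec:ptas}, give asymptotically optimal policies \cite{BS20,ZF22}. Those guarantees are additive, and their error terms depend on the reward range and on the horizon or discount factor.

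\section{Model and Preliminaries}\label{sec:prelims}

There are $n$ independent arms and a discount factor $\beta\in(0,1)$. Each arm is an explicitly given finite Markov chain with a known initial state. The state spaces are disjoint. We write $P(u,u')$ for transition probabilities and $r(u)\in\mathbb R$ for rewards. In each round $t=0,1,\dots$, a \emph{strategy} $\pi$ uses the history, and possibly random coins, to choose a set $A_t$ of at most $m$ arms. These arms pay their rewards and make one transition each. The others do not move. With $u_i(t)$ the state of arm $i$ at the start of round $t$, the utility of $\pi$ is
\[
U(\pi)=\EX\Big[\sum_{t\ge0}\beta^t\sum_{i\in A_t}r(u_i(t))\Big].
\]
Since this is a finite discounted Markov decision process, an optimal strategy exists. We denote its utility by $\OPT$ and call $\pi$ a $\rho$-approximation if $\rho\,U(\pi)\ge\OPT$.

To model processing times, we allow some non-initial states to be \emph{locked}: an arm in a locked state must be played. These are the bridge nodes of \cite{Ma18}. In the \emph{matroid version}, the condition $|A_t|\le m$ is replaced by independence in a given matroid on $[n]$.

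\subsection{Indices and Capped Values}

Suppose that a single arm is charged $\gamma$ per play and may be stopped in any unlocked state. Its optimal value $\Phi(u,\gamma)$ from state $u$ satisfies
\[
\Phi(u,\gamma)=\begin{cases}\Psi(u,\gamma)&u\text{ locked},\\ \max\{0,\Psi(u,\gamma)\}&\text{otherwise},\end{cases}
\qquad
\Psi(u,\gamma)=r(u)-\gamma+\beta\sum_{u'}P(u,u')\Phi(u',\gamma).
\]
The function $\Phi(u,\cdot)$ is continuous and nonincreasing, so $\Psi(u,\cdot)$ has a unique zero. For an unlocked state, this zero is the \emph{Gittins index} $\sigma(u)$, which can be computed in polynomial time \cite{GGW11}. For a locked state we set $\sigma(u)=+\infty$.

The \emph{cap} of arm $i$ in round $t$ is $\gamma_i(t)=\min_{t'\le t}\sigma(u_i(t'))$. The arm is \emph{exposed} if $\sigma(u_i(t))>\gamma_i(t)$. Its \emph{delay} $\ell_i(t)$ is the number of rounds before $t$ in which it was not played. The next lemma is Weber's argument with an extra parameter $\kappa$, which is $0$ everywhere except in Section~\ref{sec:ptas}. We prove it in Appendix~\ref{app:missing}.

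\begin{lemma}[cf.\ \cite{Web92,KWW16}]\label{lem:cap}
For every strategy, every arm $i$ and every $\kappa\in[0,1)$,
\[
\EX\Big[\sum_{t:\,i\in A_t}\beta^{t-\kappa\ell_i(t)}\,r(u_i(t))\Big]\le
\EX\Big[\sum_{t:\,i\in A_t}\beta^{t-\kappa\ell_i(t)}\,\gamma_i(t)\Big].
\]
Equality holds if the strategy plays arm $i$ whenever it is exposed.
\end{lemma}

\subsection{The Index Rule}

Given weights $w$ on a matroid, the \emph{greedy algorithm} scans the elements of nonnegative weight in nonincreasing order of weight and adds each one that preserves independence. We use two standard facts \cite{Sch03}. First, the output is a maximum-weight independent set, however ties are broken. Second, if $A$ is a maximum-weight independent set and $z\ge0$, then $\{i\in A:w_i>z\}$ is a basis of $\{i:w_i>z\}$.

\begin{definition}
In round $t$, the \emph{index rule} $\Idx$ plays the output of the greedy algorithm for the weights $\sigma(u_i(t))$, with ties broken arbitrarily.
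\end{definition}

If rewards are nonnegative and $n\ge m$, the rule plays exactly $m$ arms in every round. Our guarantee therefore also covers the convention that idling is forbidden.

\section{A Tight Guarantee for the Index Rule}\label{sec:main}

For $b\in(0,1]$ and $x>0$, define
\[
f(b,x)=\frac{1-be^{-x/b}}{1-be^{-x}},\qquad
\alpha_m=\sup_{b\in[1/m,1],\;x>0}f(b,x),\qquad
\alpha=\sup_{b\in(0,1],\;x>0}f(b,x).
\]
The following calculus lemma, proved in Appendix~\ref{app:missing}, evaluates these constants.

\begin{lemma}\label{lem:alpha}
The equation $(1+y)e^{-y^2/(1+y)}=1+ye^{-y}/(1+y)$ has a unique positive root, at which both sides equal $\alpha$. Moreover, $1.1719<\alpha<1.1721$ and $\alpha_2=4-2\sqrt2$.
\end{lemma}

\begin{theorem}\label{thm:main}
With $m$ plays, $\Idx$ is an $\alpha_m$-approximation, and hence an $\alpha$-approximation. Its worst-case ratio over all arms and discount factors equals $4-2\sqrt2$ for $m=2$, and tends to $\alpha$ as $m\to\infty$.
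\end{theorem}

Since $\alpha_1=1$, this statement contains the index theorem. Section~\ref{sec:reduction} removes the randomness from the problem, Section~\ref{sec:prophet} solves the resulting scheduling problem, and Section~\ref{sec:tight} gives matching instances.

\subsection{Reduction to Capped Proxies}\label{sec:reduction}

The results of this subsection hold for every matroid. Although the index rule looks at current indices, it also maximizes the sum of the caps.

\begin{lemma}\label{lem:greedy}
In every round $t$, the set $A_t$ played by $\Idx$ contains all exposed arms and is a maximum-weight independent set for the weights $\gamma(t)=(\gamma_i(t))_{i\in[n]}$.
\end{lemma}

\begin{proof}
Let $E_t$ be the set of exposed arms. We prove the lemma together with the following invariant: \emph{some maximum-weight independent set for $\gamma(t)$ contains $E_t$.} The invariant holds at $t=0$, because $E_0=\emptyset$.

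Suppose it holds in round $t$, with witness $B$. Let $\sigma$ be the vector of current indices, with $+\infty$ replaced by a positive number above all finite indices, and let $\gamma=\gamma(t)$. The vector $\sigma-\gamma$ is nonnegative and has support $E_t$. Writing $w(A)=\sum_{i\in A}w_i$, we have
\[
\sigma(A_t)=\gamma(A_t)+(\sigma-\gamma)(A_t)\le\gamma(B)+(\sigma-\gamma)(E_t)=\sigma(B)\le\sigma(A_t).
\]
Equality must hold throughout, so $\gamma(A_t)=\gamma(B)$ and $E_t\subseteq A_t$. This is the claim for round $t$.

It remains to restore the invariant. Arms outside $A_t$ are not exposed and do not move, so $E_{t+1}\subseteq A_t$. No cap increases, and the caps of the arms in $E_{t+1}$ do not change. Run the greedy algorithm on $\gamma(t+1)$, breaking ties in favor of $E_{t+1}$, and consider $i\in E_{t+1}$. Its weight $\gamma_i$ is nonnegative, because $A_t$ has maximum weight. Every arm $j$ scanned before $i$ either belongs to $E_{t+1}\setminus\{i\}$ or satisfies $\gamma_j\ge\gamma_j(t+1)>\gamma_i$. In the second case, $j$ is spanned by $\{j'\in A_t:\gamma_{j'}>\gamma_i\}$. In both cases, then, $j$ is spanned by $A_t\setminus\{i\}$. This set does not span $i$, so the greedy algorithm adds $i$.
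\end{proof}

Locked arms are exposed, so the lemma also shows that $\Idx$ is a valid strategy.

Now sample the whole trajectory $X_{i,0},X_{i,1},\dots$ of each arm in advance, and let all strategies run on these trajectories. The \emph{proxy} $(i,k)$ stands for the play of arm $i$ in state $X_{i,k}$, and its value is
\[
Y_{i,k}=\max\Big\{0,\ \min_{j\le k}\sigma(X_{i,j})\Big\}.
\]
These values are bounded and nonincreasing in $k$. Let $c_\pi(t)$ be the total value of the proxies played by $\pi$ in round $t$.

\begin{corollary}\label{cor:reduction}
Every strategy $\pi$ satisfies $U(\pi)\le\EX[\sum_t\beta^tc_\pi(t)]$. For $\Idx$ this holds with equality, and $c_{\Idx}(t)$ is nonincreasing in $t$.
\end{corollary}

\begin{proof}
The inequality is Lemma~\ref{lem:cap} with $\kappa=0$, summed over the arms. By Lemma~\ref{lem:greedy}, $\Idx$ plays every exposed arm and no arm with a negative cap, which gives equality. Finally, $c_{\Idx}(t)$ is the maximum weight of an independent set under weights that never increase.
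\end{proof}

\subsection{Competing With the Prophet}\label{sec:prophet}

Consider $n$ jobs with lengths in $[0,\infty]$. A \emph{schedule} runs at most $m$ unfinished jobs at each time $s\ge0$, each at unit rate, with preemption allowed. If $W(T)$ is the work done by time $T$, the \emph{discounted work} of the schedule is
\[
\int_0^\infty e^{-s}W'(s)\,ds=\int_0^\infty e^{-T}W(T)\,dT.
\]
A schedule is \emph{busy} if at every time it runs either $m$ jobs or all unfinished jobs.

\begin{lemma}\label{lem:busy}
The discounted work of any schedule is at most $\alpha_m$ times that of any busy schedule.
\end{lemma}

\begin{proof}
Let $x$ be the first time at which the busy schedule has fewer than $m$ unfinished jobs. If $x=0$ or $x=\infty$, the busy schedule maximizes $W(T)$ for every $T$, so assume $0<x<\infty$. Let $p_j$ be the work done on job $j$ by time $x$, and let $q_j$ be its remaining length. Then $\sum_jp_j=mx$, and at most $m-1$ of the $q_j$ are positive. Define
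\[
Q(T)=\sum_j\min\{q_j,T\},\qquad
a=\int_0^\infty e^{-T}Q(T)\,dT=\sum_j(1-e^{-q_j}),\qquad b=1-\frac am .
\]
Note that $b\in[1/m,1]$. After time $x$, every unfinished job runs without interruption. The busy schedule therefore has discounted work
\begin{equation}\label{eq:busy}
m(1-e^{-x})+ae^{-x}=m(1-be^{-x}).
\end{equation}

Now take any schedule. By time $T$, it has done at most $\min\{p_j+q_j,T\}\le p_j+\min\{q_j,T\}$ work on job $j$. Hence
\begin{equation}\label{eq:any}
W(T)\le\min\{mT,\ mx+Q(T)\}.
\end{equation}
The function $Q(T)-aT$ is concave and vanishes at $0$, so it is nonnegative on an initial interval and nonpositive afterwards. Its integral against $e^{-T}$ is zero. It follows that
\begin{equation}\label{eq:tail}
\int_y^\infty e^{-T}Q(T)\,dT\le\int_y^\infty e^{-T}aT\,dT\qquad\text{for every }y\ge0.
\end{equation}
Choose $y=x/b$, so that $my=mx+ay$. By \eqref{eq:any} and \eqref{eq:tail},
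\begin{align*}
\int_0^\infty e^{-T}W(T)\,dT&\le\int_0^ye^{-T}mT\,dT+\int_y^\infty e^{-T}(mx+aT)\,dT\\
&=m(1-e^{-y})+ae^{-y}=m(1-be^{-x/b}).
\end{align*}
Dividing by \eqref{eq:busy} gives $f(b,x)\le\alpha_m$.
\end{proof}

We transfer this bound to the proxies. For later use, we allow any discount factor in the comparison, while the indices are still computed with $\beta$.

\begin{lemma}\label{lem:pathwise}
Let $\pi$ be a strategy with $m$ plays and let $\delta\in(0,1)$. For every realization of the trajectories and of the coins,
\[
\sum_t\delta^tc_\pi(t)\le\alpha_m\sum_t\delta^tc_{\Idx}(t).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\ln(1/\delta)$ and identify round $t$ with the interval $[\lambda t,\lambda(t+1))$. The integral of $e^{-s}$ over this interval is $(1-\delta)\delta^t$. Fix $z\ge0$, and let $n_\pi(t,z)$ be the number of proxies of value above $z$ that $\pi$ plays in round $t$.

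Give job $i$ the length $\lambda\,|\{k:Y_{i,k}>z\}|$. Since $Y_{i,k}$ is nonincreasing in $k$, the proxies above $z$ are the first plays of arm $i$. Thus $\pi$ induces a schedule of these jobs, with discounted work $(1-\delta)\sum_t\delta^tn_\pi(t,z)$. A job is unfinished exactly when the cap of its arm exceeds $z$. By Lemma~\ref{lem:greedy}, the schedule induced by $\Idx$ is therefore busy. Apply Lemma~\ref{lem:busy} and integrate over $z$, using $c_\pi(t)=\int_0^\infty n_\pi(t,z)\,dz$.
\end{proof}

\subsection{Matching Instances}\label{sec:tight}

A \emph{one-shot} arm of value $w>0$ pays $w$ on its first play and $0$ afterwards. Its initial index is $w$. A \emph{steady} arm pays $1$ on every play and has index $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The guarantee follows from Corollary~\ref{cor:reduction} and Lemma~\ref{lem:pathwise} with $\delta=\beta$.

For the lower bound, fix $k\in\{1,\dots,m-1\}$ and $x>0$, and let $b=k/m$ and $\beta=e^{-x/k}$. Take $m-k$ steady arms and $mk$ one-shot arms of value $1+\eta$, where $\eta>0$. The index rule spends $k$ rounds on the one-shot arms and only then starts the steady arms. As $\eta\to0$,
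\[
\frac{1-\beta}{m}\,U(\Idx)\ \longrightarrow\ (1-\beta^k)+(1-b)\beta^k=1-be^{-x}.
\]
Another strategy plays the steady arms from the start, together with $k$ fresh one-shot arms in each of the first $m$ rounds. Hence
\[
\frac{1-\beta}{m}\,\OPT\ge(1-b)+b(1-\beta^m)=1-be^{-x/b}.
\]
The worst-case ratio is thus at least $f(k/m,x)$ for all $k$ and $x$. By continuity of $f$, it tends to $\alpha$ as $m\to\infty$. For $m=2$, the choice $k=1$ and $e^{-x}=2-\sqrt2$ gives $4-2\sqrt2=\alpha_2$.
\end{proof}

\section{Two Natural Extensions}\label{sec:ext}

We first keep the index rule and generalize the constraint. We then return to $m$ plays and look for better strategies.

\subsection{Bandits With Matroid Constraints}\label{sec:matroid}

Matroids capture, for example, quotas on nested groups of projects, or workers who are qualified for different positions. The tight ratio is now given by an integral equation, which we analyze in Appendix~\ref{app:missing}.

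\begin{lemma}\label{lem:v}
There is a unique continuous function $v:[0,\infty)\to[0.3,1]$ such that
\[
v(T)=\int_T^\infty e^{T-u}\,\frac{u}{u+v(u)}\,du\qquad\text{for all }T\ge0.
\]
It satisfies $v'=v-T/(T+v)$ and $v(0)\le1/2$.
\end{lemma}

Let $\amat=1+v(0)\le3/2$. Numerical integration gives $\amat\approx1.484$; no proof relies on this value.

\begin{theorem}\label{thm:matroid}
In the matroid version, $\Idx$ is an $\amat$-approximation. No smaller constant is valid, even for laminar matroids and one-shot arms.
\end{theorem}

Both directions rest on one identity. Define $s(T)=\int_0^T\frac{u}{u+v(u)}\,du$, which is an increasing bijection of $[0,\infty)$.

\begin{lemma}\label{lem:identity}
Let $g:[0,\infty)\to[0,\infty)$ be bounded and measurable, and let $G(s)=\int_0^sg$. Then
\[
\int_0^\infty e^{-T}\big[G(s(T))+T\,g(s(T))\big]\,dT=\amat\int_0^\infty e^{-s}g(s)\,ds.
\]
\end{lemma}

\begin{proof}
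Let $w(T)=1+T+v(T)$. By Lemma~\ref{lem:v},
\[
w'=v+\frac{v}{T+v}=\frac{wv}{T+v}=w\,(1-s').
\]
Hence $w(T)e^{-T}=\amat e^{-s(T)}$. Integrate the first term on the left by parts, and write $T=(T+v)s'$ in the second. The left side becomes $\int_0^\infty w(T)e^{-T}g(s(T))s'(T)\,dT$. Substituting $s=s(T)$ gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $\lambda=\ln(1/\beta)$ and identify round $t$ with $[\lambda t,\lambda(t+1))$.

\emph{The guarantee.} Fix a strategy $\pi$ and a realization. Let $g$ be the step function that equals $c_{\Idx}(t)$ during round $t$, and let $G(s)=\int_0^sg$. Let $C(T)$ be the corresponding integral for $\pi$. We claim that
\begin{equation}\label{eq:greedy}
C(T)\le G(s)+T\,g(s)\qquad\text{for all }s,T\ge0.
\end{equation}
Let $t$ be the round containing $s$. The proxies that $\Idx$ plays before round $t$ contribute at most $G(s)$ to $C(T)$, since $\pi$ plays each of them at most once. Any other proxy of arm $i$ has value at most $\max\{0,\gamma_i(t)\}$, where $\gamma_i(t)$ is the cap under $\Idx$. Since $\pi$ plays an independent set in every round, Lemma~\ref{lem:greedy} shows that these other proxies contribute at a rate of at most $g(s)$. This proves \eqref{eq:greedy}.

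Taking $s=s(T)$ and applying Lemma~\ref{lem:identity}, we get
\[
(1-\beta)\sum_t\beta^tc_\pi(t)=\int_0^\infty e^{-T}C(T)\,dT\le\amat\,(1-\beta)\sum_t\beta^tc_{\Idx}(t).
\]
The guarantee now follows from Corollary~\ref{cor:reduction}.

\emph{Tightness.} Let $\tau(\cdot)$ be the inverse of $s(\cdot)$. We now choose
\[
g(s)=\exp\Big(-\int_0^{\tau(s)}\frac{du}{u+v(u)}\Big).
\]
This function decreases from $1$ to $0$, and $-g'(s)=g(s)/\tau(s)$ for $s>0$. Splitting the next integral at $s(T)$ shows that
\[
\int_0^\infty-g'(s)\min\{\tau(s),T\}\,ds=G(s(T))+T\,g(s(T)).
\]
Integrating against $e^{-T}$ and using Lemma~\ref{lem:identity}, we obtain
\begin{equation}\label{eq:extremal}
\int_0^\infty-g'(s)\,(1-e^{-\tau(s)})\,ds=\amat\int_0^\infty e^{-s}g(s)\,ds.
\end{equation}

We turn $g$ into an instance with parameters $\eta>0$ and $K,N\in\mathbb N$. Let $g_t=\lfloor Kg(\lambda t)\rfloor$ for $0\le t<N$, and let $g_N=0$. \emph{Layer} $t$ consists of $g_t$ one-shot arms of value $1+\eta(N-t)$. A set is independent if, for every $t$, it contains at most $g_t$ arms from layers $t,\dots,N-1$. This is a laminar matroid.

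In round $t<N$, the index rule takes all of layer $t$, which leaves no room for later layers. Another strategy plays $d_t=g_t-g_{t+1}$ fresh arms from every layer $t$ in each round, for as long as they last. It is feasible because $\sum_{t'\ge t}d_{t'}=g_t$. Layer $t$ lasts for at least $g_t/d_t-1$ full rounds. Since $g(\lambda t)-g(\lambda(t+1))\le\lambda g(\lambda t)/\tau(\lambda t)$ for $t\ge1$, we have $\lim_{K\to\infty}g_t/d_t\ge\tau(\lambda t)/\lambda$ for all $t\le N-2$.

Multiply both utilities by $(1-\beta)/K$, and let $\eta\to0$, $K\to\infty$ and $N\to\infty$, in this order. The utility of the index rule tends to $(1-\beta)\sum_t\beta^tg(\lambda t)$. In the limit, the other strategy obtains at least
\[
\sum_{t\ge0}\big(g(\lambda t)-g(\lambda(t+1))\big)\big(1-e^{\lambda-\tau(\lambda t)}\big).
\]
As $\lambda\to0$, these two quantities converge to the integrals on the right and on the left of \eqref{eq:extremal}, respectively. The worst-case ratio is therefore at least $\amat$.
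\end{proof}

\subsection{An Approximation Scheme via Time-Indexed Proxies}\label{sec:ptas}

In this subsection there are $m$ plays, all rewards are nonnegative, and no state is locked. This is the classic form of the problem. It is hard to solve exactly; see Appendix~\ref{app:missing} for the proof.

\begin{proposition}\label{prop:hard}
For every fixed rational $\beta\in(0,1)$, computing $\OPT$ is NP-hard when $m$ is part of the input.
\end{proposition}

By Theorem~\ref{thm:main}, the loss of the index rule persists for large $m$. It can be avoided by planning ahead.

\begin{theorem}\label{thm:large}
Let $\varepsilon\in(0,1/2]$ and $m\ge2\varepsilon^{-2}\ln(17/\varepsilon^3)$. A strategy $\Prx$ with $U(\Prx)\ge(1-4\varepsilon)\OPT$ can be computed in time polynomial in the input size, $1/\varepsilon$ and $1/(1-\beta)$.
\end{theorem}

\begin{theorem}\label{thm:ptas}
For every fixed $\beta\in(0,1)$, the problem admits a PTAS, with $m$ part of the input.
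\end{theorem}

We begin by showing that plays with a long delay contribute little, however large the rewards are. Set
\[
L=\Big\lceil\frac{2\ln(3/\varepsilon)}{1-\beta}\Big\rceil,\qquad\text{so that}\qquad\beta^{L/2}\le\varepsilon/3.
\]

\begin{lemma}\label{lem:delay}
Under any strategy, the plays with $\ell_i(t)>L$ have expected discounted reward at most $\varepsilon\,\OPT$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cap} with $\kappa=1/2$, use $\ell_i(t)\le t$, and then apply Lemma~\ref{lem:pathwise} with $\delta=\sqrt\beta$. This gives
\[
\EX\Big[\sum_t\sum_{i\in A_t}\beta^{t-\ell_i(t)/2}r(u_i(t))\Big]
\le\EX\Big[\sum_t\beta^{t/2}c_\pi(t)\Big]
\le\alpha\,\EX\Big[\sum_t\beta^{t/2}c_{\Idx}(t)\Big].
\]
As $c_{\Idx}$ is nonincreasing, the terms $t=2j$ and $t=2j+1$ of the last sum are each at most $\beta^jc_{\Idx}(j)$. The right side is thus at most $2\alpha\,U(\Idx)\le3\,\OPT$. Every term on the left is nonnegative, and a play with $\ell_i(t)>L$ satisfies $\beta^t\le\beta^{L/2}\beta^{t-\ell_i(t)/2}$. The lemma follows.
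\end{proof}

\noindent\textbf{The Proxy Instance.}
Let $R(u)$ be the expected discounted reward of playing an arm forever from state $u$. It is found by solving a linear system. The \emph{proxy instance} with horizon $H>L$ agrees with the original instance in rounds $0,\dots,H-1$. In round $H$, a strategy \emph{keeps} a set of arms, receives $\beta^HR(u_i(H))$ for each of them, and halts.

\begin{lemma}\label{lem:proxy}
Some strategy for the proxy instance always keeps at most $mH/(H-L)$ arms and has utility at least $(1-\varepsilon)\OPT$.
\end{lemma}

\begin{proof}
Follow an optimal strategy for $H$ rounds, and keep the arms with $\ell_i(H)\le L$. Each of them received at least $H-L$ of the at most $mH$ plays, which bounds their number. From round $H$ on, every play of the optimal strategy with delay at most $L$ belongs to a kept arm. Since rewards are nonnegative, playing a kept arm without interruption earns at least as much as any other use of it. We thus lose only the plays bounded in Lemma~\ref{lem:delay}.
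\end{proof}

We relax the proxy instance to a linear program with one copy of each state $u$ for each round $t\in\{0,\dots,H\}$. The variable $y_{u,t}$ is the probability that the arm of $u$ is in state $u$ in round $t$. The variable $x_{u,t}$ is the probability that it is also played there, or kept if $t=H$. The values $y_{u,0}$ are fixed by the initial states.
\begin{align*}
\max\quad&\sum_{t<H}\sum_u\beta^tr(u)\,x_{u,t}+\sum_u\beta^HR(u)\,x_{u,H}\\
\text{s.t.}\quad&y_{u,t+1}=y_{u,t}-x_{u,t}+\sum_{u'}x_{u',t}P(u',u)&&\text{for all }u\text{ and }t<H,\\
&0\le x_{u,t}\le y_{u,t}&&\text{for all }u\text{ and }t\le H,\\
&\sum_ux_{u,t}\le(1-\varepsilon)m&&\text{for all }t\le H.
\end{align*}

\noindent\textbf{The Strategy $\Prx$.}
\begin{enumerate}
\item Solve the program with $H=\lceil L/\varepsilon\rceil$.
\item Proceed in \emph{stages} $t=0,\dots,H$. In stage $t$, each arm in state $u$ independently issues a \emph{request} with probability $x_{u,t}/y_{u,t}$. Let $N_t$ be the number of requests.
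\item If $t<H$, play every requesting arm once, using $\max\{1,\lceil N_t/m\rceil\}$ rounds.
\item In stage $H$, play the requesting arms forever if $N_H\le m$. Otherwise stop playing.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Run the strategy of Lemma~\ref{lem:proxy} with probability $(1-\varepsilon)^2$, and otherwise do nothing. Since $H/(H-L)\le1/(1-\varepsilon)$, the resulting marginals are feasible for the program. Its value is thus at least $(1-\varepsilon)^3\OPT$.

Under $\Prx$, every request before stage $H$ is served within its stage. Viewed stage by stage, the arms therefore evolve independently, with the marginals $x$ and $y$. Let $V_i\ge0$ be the discounted reward that arm $i$ would earn if each stage took one round and its request in stage $H$ were always granted. It depends only on the trajectory and the coins of arm $i$, and $\sum_i\EX[V_i]$ is the value of the program.

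Fix $i$, and let $M_t$ be the number of requests by the other arms in stage $t$. A stage $t<H$ takes at most $\lceil(M_t+1)/m\rceil=1+\lfloor M_t/m\rfloor$ rounds. With $D=\sum_{t<H}\lfloor M_t/m\rfloor$, arm $i$ therefore earns at least
\begin{equation}\label{eq:earn}
V_i\cdot\beta^D\,\mathbf 1\{M_H<m\},
\end{equation}
and the second factor is independent of $V_i$.

Each $M_t$ is a sum of independent indicators with mean at most $(1-\varepsilon)m$. Let $\theta=-\ln(1-\varepsilon)\ge\varepsilon+\varepsilon^2/2$. Then $\EX[e^{\theta M_t}]\le e^{\varepsilon m}$, so for every integer $j\ge1$,
\[
\Pr[M_t\ge jm]\le e^{\varepsilon m-\theta jm}\le p^j,\qquad\text{where }p=e^{-\varepsilon^2m/2}\le\varepsilon^3/17.
\]
Hence $\EX[D]\le2pH$. Moreover, $(1-\beta)L\le7/\varepsilon$, and so $(1-\beta)H\le8/\varepsilon^2$. Using $\beta^D\ge1-(1-\beta)D$, we get
\[
\EX\big[\beta^D\,\mathbf 1\{M_H<m\}\big]\ge1-2p(1-\beta)H-p\ge1-17p/\varepsilon^2\ge1-\varepsilon.
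\]
Summing \eqref{eq:earn} over the arms yields $U(\Prx)\ge(1-\varepsilon)^4\OPT\ge(1-4\varepsilon)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Fix $\varepsilon\in(0,1/2]$. If $m\ge2\varepsilon^{-2}\ln(17/\varepsilon^3)$, we use Theorem~\ref{thm:large}. Otherwise, let $H=(m+1)L+1$, so that $mH/(H-L)<m+1$. By Lemma~\ref{lem:proxy}, some strategy for the proxy instance keeps at most $m$ arms and earns at least $(1-\varepsilon)\OPT$. Any strategy that keeps at most $m$ arms can be run in the original instance with the same utility, by playing the kept arms forever. Backward induction finds the best one. If the arms have $S$ states in total, it examines $(S+1)^{O(mH)}$ histories, and $mH$ is bounded by a function of $\varepsilon$ and $\beta$.
\end{proof}

\section{Conclusions}

Capped proxies remain useful after the index theorem fails. They determine the worst-case ratio of the Gittins index rule with multiple plays, under both cardinality and matroid constraints. They also show that a short, time-indexed plan followed by a fixed set of arms is nearly optimal.

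Our approximation scheme leaves one regime unresolved. For small $m$, the exponent of its running time depends on $\beta$, and we do not know whether there is a PTAS for, say, two plays when $\beta$ is part of the input. It would also be interesting to treat matching constraints, for which Lemma~\ref{lem:greedy} no longer holds.

\appendix
\section{Missing Proofs}\label{app:missing}

\subsection{Proof of Lemma~\ref{lem:cap}}

Let $\omega_t=\beta^{t-\kappa\ell_i(t)}$ and $Z_t=\omega_t\,\Phi(u_i(t),\gamma_i(t))$. If the arm is not exposed, then $Z_t=0$. In particular, $Z_0=0$. Also, $Z_t\to0$ uniformly, because $\omega_t\le\beta^{(1-\kappa)t}$ and only finitely many values of $\Phi$ occur. Write $u=u_i(t)$ and $\gamma=\gamma_i(t)$.

Suppose that the arm is played in round $t$ and moves to $u'$. Since $\gamma\le\sigma(u)$, we have $\Phi(u,\gamma)=\Psi(u,\gamma)$. We also have $\Phi(u',\gamma)=\Phi(u',\min\{\gamma,\sigma(u')\})$, as both sides vanish when $\sigma(u')<\gamma$. Given the history and the decision to play, the expectation of $Z_{t+1}-Z_t$ is therefore $-\omega_t(r(u)-\gamma)$.

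If the arm is not played, then $u$ is unlocked, so $Z_t\ge0$, and $Z_{t+1}=\beta^{1-\kappa}Z_t$. Summing over all rounds, we obtain
\[
\EX\Big[\sum_{t:\,i\in A_t}\omega_t\big(r(u_i(t))-\gamma_i(t)\big)\Big]=-(1-\beta^{1-\kappa})\,\EX\Big[\sum_{t:\,i\notin A_t}Z_t\Big].
\]
The right side is nonpositive. It is zero if the arm is played whenever it is exposed.\qed

\subsection{Proof of Lemma~\ref{lem:alpha}}

We have $f-1=b(e^{-x}-e^{-x/b})/(1-be^{-x})$. The numerator is at most $\min\{b,(1-b)xe^{-x}\}$, and the denominator is at least $\max\{1-b,1-e^{-x}\}$. For $b<1$, this gives
\[
0<f-1\le\min\{b/(1-b),\ 1-b,\ xe^{-x}\}.
\]
So $f$ tends to $1$ at the boundary of $(0,1)\times(0,\infty)$, and its supremum is attained at a stationary point.

At any stationary point, with $y=x/b$, the derivatives in $x$ and $b$ give
\[
e^{-y}=f\,be^{-x}\qquad\text{and}\qquad(1+y)e^{-y}=f\,e^{-x}.
\]
Hence $b=1/(1+y)$ and $f=h_1(y):=(1+y)e^{-y^2/(1+y)}$. Substituting the first equation into $1-be^{-y}=f(1-be^{-x})$ also gives $f=h_2(y):=1+ye^{-y}/(1+y)$.

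We next show that $h_1>h_2$ on $(0,1]$. There, $a=y^2/(1+y)\le1/2$, so $e^{-a}\ge1-a+\frac5{12}a^2$. Therefore
\[
\frac{1+y}{y}\,\big(h_1(y)-1\big)\ge1-y^2+\tfrac5{12}y^3\ge1-\tfrac7{12}y>1-(1-e^{-1})y\ge e^{-y}.
\]
For $y\ge1$, we have $(\ln h_1)'=(1+y)^{-1}+(1+y)^{-2}-1\le-1/4$ and $h_2'\ge-ye^{-y}/(1+y)\ge-1/(2e)$. At a root $h_1=h_2>1$, so $h_1'-h_2'\le-1/4+1/(2e)<0$. Hence the root is unique. Direct evaluation places it in $(1.123,1.124)$, and on this interval $1.1719<h_2<1.1721$.

The only stationary point has $b<1/2$, so $\alpha_2$ is attained at $b=1/2$. With $z=e^{-x}$, we have $f(1/2,x)=(2-z^2)/(2-z)$. Its maximum over $z\in(0,1)$ is $4-2\sqrt2$, attained at $z=2-\sqrt2$.\qed

\subsection{Proof of Lemma~\ref{lem:v}}

View the right side of the equation as an operator on continuous functions $v:[0,\infty)\to[0.3,1]$. Its values are at most $1$, and at least
\[
\int_0^\infty e^{-u}\frac u{u+1}\,du\ge\frac12\int_0^\infty e^{-u}\min\{u,1\}\,du=\frac{1-e^{-1}}2>0.3.
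\]
Since $u/(u+v)^2\le1/(4v)\le5/6$, the operator is a contraction in the supremum norm. It therefore has a unique fixed point. Differentiation gives $v'=F(T,v)$, where $F(T,v)=v-T/(T+v)$.

For the bound on $v(0)$, let $c=(\sqrt5-1)/2$, $z=T+2c$ and $\tilde v(T)=1-c/z$. Then $\tilde v(0)=1/2$. Using $c^2=1-c$, we compute
\[
F(T,\tilde v)-\tilde v'=\frac{(cz-1)^2(z+c^2)}{z^2(Tz+z-c)}\ge0.
\]
Since $\partial F/\partial v\ge1$, the difference $\Delta=v-\tilde v$ satisfies $\Delta'\ge\Delta$ whenever $\Delta>0$. If $\Delta(0)$ were positive, $\Delta$ would be unbounded, a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:hard}}

We reduce from \textsc{3-Partition}, which is strongly NP-hard \cite{GJ79}. We are given integers $p_1,\dots,p_{3m}\in(B/4,B/2)$ in unary, with sum $mB$, and must decide whether they split into $m$ groups of sum $B$.

Arm $i$ is a path of $p_i$ states followed by an absorbing state. All its rewards are zero, except that the last state of the path pays $\sum_{k<p_i}\beta^{-k}$. If the path is played in rounds $t_1<\dots<t_{p_i}$, the arm earns
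\[
\sum_{k<p_i}\beta^{t_{p_i}-k}\le\sum_{j=1}^{p_i}\beta^{t_j},
\]
with equality exactly when these rounds are consecutive. An unfinished path earns nothing. Hence $\OPT\le m\sum_{t<B}\beta^t$, with equality exactly when all paths can be played without interruption within the first $B$ rounds. A family of intervals that covers each round at most $m$ times splits into $m$ families of disjoint intervals. Equality therefore holds if and only if the required partition exists.\qed

\end{document}
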